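\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\dHaus}{\,d\mathcal H^{n-1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title[Second variation of the fractional torsion energy]{A short proof of the second variation formula\\ for the fractional torsion energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Goldman, Novaga and Ruffini for the second shape derivative of the torsion energy of the half-Laplacian. When the domain grows, the gain in energy is an integral over the added layer, and a first order expansion of the torsion function determines this integral to second order. No Pohozaev identity and no boundary estimate on a moving domain is needed. The linear stability of the ball follows.
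\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to derive the second variation of the fractional torsion energy from the symmetry of the operator and two Beta integrals. Shape derivatives for local problems are classical, see \cite{HP}. For the fractional Laplacian, first order formulas were obtained in \cite{DGV,DFW,DFWP,DS}. The second order formula for the exponent $1/2$ is due to Goldman, Novaga and Ruffini \cite{GNR}. Both theorems below are theirs, and we prove them in the same generality.

We write $L=(-\Delta)^{1/2}$ for the Fourier multiplier $|\xi|$ on $\R^n$, $n\ge2$. Its bilinear form is
\[
 a(v_1,v_2)=\frac{c_n}2\iint_{\R^{2n}}
 \frac{(v_1(y)-v_1(y'))(v_2(y)-v_2(y'))}{|y-y'|^{n+1}}\,dy\,dy',
 \qquad c_n=\frac{\Gamma(\frac{n+1}2)}{\pi^{(n+1)/2}} .
\]
For a bounded open set $\Omega$, let $V(\Omega)$ consist of the functions of $H^{1/2}(\R^n)$ which vanish a.e.\ outside $\Omega$. The \emph{torsion function} $u_\Omega\in V(\Omega)$ and the \emph{torsion energy} $T(\Omega)$ are defined by
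\begin{equation}\label{eq:torsion}
 a(u_\Omega,v)=\int v\quad\text{for all }v\in V(\Omega),
 \qquad T(\Omega)=\int u_\Omega .
\end{equation}

From now on $\partial\Omega$ is of class $C^\infty$, with outer normal $\nu$ and mean curvature $H=\dv_{\partial\Omega}\nu$. We abbreviate $u=u_\Omega$ and $V=V(\Omega)$. Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Take $r_0>0$ so small that $(x,r)\mapsto x+r\nu(x)$ gives smooth coordinates on $\{|d|<2r_0\}$, and take $\delta\in C^\infty(\overline\Omega)$ positive in $\Omega$ and equal to $d$ on $\{0\le d<r_0\}$. Boundary regularity (Lemma~\ref{lem:regularity}) gives $u=\sqrt\delta\,U$ with $U\in C^\infty(\overline\Omega)$. This defines $\psi,\kappa\in C^\infty(\partial\Omega)$ through
\begin{equation}\label{eq:U}
 U(x-r\nu(x))=\psi(x)+\kappa(x)\,r+O(r^2).
\end{equation}
Here and below, remainders are uniform in $x\in\partial\Omega$.

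Each $f\in C^\infty(\partial\Omega)$ is the datum of exactly one \emph{large solution} $Q_f$ (Proposition~\ref{prop:large}; see also \cite{Aba,Grubb}). This is a function vanishing outside $\Omega$ such that
\begin{equation}\label{eq:large}
 LQ_f=0\ \text{ in }\Omega,\qquad
 \sqrt\delta\,Q_f\in C^\infty(\overline\Omega),\qquad
 \sqrt\delta\,Q_f=f\ \text{ on }\partial\Omega .
\end{equation}
The Dirichlet-to-Neumann operator $\mathcal D_\Omega$ is the linear map given by
\begin{equation}\label{eq:D}
 \sqrt r\,Q_f(x-r\nu(x))=f(x)+\mathcal D_\Omega f(x)\,r+O(r^2).
\end{equation}

For $\varphi\in C^\infty(\partial\Omega)$ and $|t|$ small, let $\Omega_t$ be the perturbation of $\Omega$ bounded by the normal graph $\{x+t\varphi(x)\nu(x):x\in\partial\Omega\}$. Set $c_*=\pi/4$.

\begin{theorem}\label{thm:hessian}
For every bounded open set $\Omega\subset\R^n$ of class $C^\infty$ and every $\varphi\in C^\infty(\partial\Omega)$, the map $t\mapsto T(\Omega_t)$ is smooth in a neighbourhood of $0$, and
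\begin{align}
 \frac{d}{dt}T(\Omega_t)\Big|_{t=0}
 &=c_*\int_{\partial\Omega}\psi^2\varphi\dHaus,\label{eq:hadamard}\\
 \frac{d^2}{dt^2}T(\Omega_t)\Big|_{t=0}
 &=\mathscr H_\Omega(\varphi):=c_*\int_{\partial\Omega}
 \Big\{\psi\varphi\,\mathcal D_\Omega(\psi\varphi)
 +(H\psi^2-3\psi\kappa)\varphi^2\Big\}\dHaus .\label{eq:hessian}
\end{align}
\end{theorem}

On the unit ball $B$ the function $\psi$ is a positive constant, and we put $\lambda_*=c_*\psi^2$. Let $\mathcal P$ be the harmonic extension from $\Sph$ to $B$, and let $\Lambda=\partial_\nu\mathcal P$. If $\varphi=\sum_\ell\varphi_\ell$ is the decomposition into spherical harmonics, we set $\|\varphi\|_{H^{1/2}_*}^2=\sum_\ell(1+\ell)\|\varphi_\ell\|_{L^2}^2$. Finally, let $B_h=\{\rho\theta:\theta\in\Sph,\ 0\le\rho<1+h(\theta)\}$.

\begin{theorem}\label{thm:ball}
Let $t\mapsto h(t)$ be a $C^2$ path in $C^m(\Sph)$ for every $m$, with $h(0)=0$ and $|B_{h(t)}|=|B|$. Then $\varphi=\dot h(0)$ has mean zero, and
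\[
 -\frac{d^2}{dt^2}T(B_{h(t)})\Big|_{t=0}=\mathcal Q(\varphi)
 :=\lambda_*\int_{\Sph}(\varphi\Lambda\varphi-\varphi^2)\dHaus
 =\lambda_*\sum_{\ell\ge0}(\ell-1)\|\varphi_\ell\|_{L^2}^2 .
\]
If in addition $\int_{\Sph}\varphi\,\nu\dHaus=0$, then
\[
 \frac{\lambda_*}3\|\varphi\|_{H^{1/2}_*}^2\le\mathcal Q(\varphi)
 \le\lambda_*\|\varphi\|_{H^{1/2}_*}^2 ,
\]
with equality on the left if and only if $\varphi=\varphi_2$.
\end{theorem}

\subsection{A formal computation}

The idea can already be seen at first order. Suppose that $\varphi>0$ and $t>0$, so that $\Omega\subset\Omega_t$, and write $u_t=u_{\Omega_t}$. The function
\[
 N=1-Lu
\]
vanishes in $\Omega$, while $Lu_t=1$ there. The symmetry of $L$ therefore suggests
\begin{equation}\label{eq:formal}
 T(\Omega_t)-T(\Omega)=\int u_t-\int u\,Lu_t=\int u_t-\int u_t\,Lu
 =\int_{\Omega_t\setminus\Omega}N\,u_t .
\end{equation}
At the point $x+r\nu$ of the layer, one expects $N\approx\psi/(2\sqrt r)$ and $u_t\approx\psi\sqrt{t\varphi-r}$. The integral of the product over $0<r<t\varphi$ is $\frac\pi4\psi^2t\varphi$, in agreement with \eqref{eq:hadamard}. Thus the leading term of $u_t$ gives the first variation, and its first correction should give the second.

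\subsection{Strategy of the proof}

Both sides of \eqref{eq:hessian} are quadratic forms in $\varphi$, so it is enough to treat $\varphi>0$. We then justify \eqref{eq:formal} and expand each factor one step further. An explicit computation in the half-space gives two terms of $N$ (Lemma~\ref{lem:exterior}). The pull-back of $u_t$ to $\Omega$ is $u+tw+O(t^2)$, and the weighted trace of $w$ is expressed by $\mathcal D_\Omega$ (Lemma~\ref{lem:material}). The remainder $O(t^2)$ is controlled only in the energy norm. This suffices: it is integrated against $N$ over a shrinking set, so it contributes $o(t^2)$ by the Sobolev inequality.

The proof in \cite{GNR} differentiates the pulled-back energy twice. It converts the result into a boundary integral by the Pohozaev identity of \cite{DFWP}, used on $\Omega$ and on $\Omega_t$, together with an $L^\infty$ estimate for the transported operator. That estimate, obtained through frozen kernels and a dyadic decomposition, is its main technical step. None of these steps occurs here. Apart from classical facts, our proof of Theorem~\ref{thm:hessian} quotes only Lemma~\ref{lem:regularity}, on which the definitions of $\psi$, $\kappa$ and $\mathcal D_\Omega$ already rest. We apply it to the fixed set $\Omega$ alone, with no control of constants.

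Several ingredients come from earlier work. Propositions~\ref{prop:large} and~\ref{prop:smooth}, Lemma~\ref{lem:material} and Section~\ref{sec:ball} are condensed versions of arguments in \cite{GNR}, proved here in full; the pull-back method itself is standard \cite{HP,DGV}. Comparing nested domains by Green's identity is the classical route to Hadamard's formula, and \eqref{eq:formal} is the analogue of Irwin's crack closure integral \cite{Irwin}. Higher derivatives of the energy of a straight crack in the plane are studied in \cite{DMOT}. The approximate harmonic function in Lemma~\ref{lem:exterior} is a complex form of those used by De Silva and Savin in slit domains \cite[Section~5]{DSS}. Our contribution is to carry the layer identity to second order using only energy estimates in $t$.

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} concerns the fixed domain. Theorem~\ref{thm:hessian} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:ball} is deduced from it in Section~\ref{sec:ball}.

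\section{Preliminaries on nonlocal equations}\label{sec:prelim}

We identify functions on $\Omega$ with their extensions by zero, unless another extension is specified. For a compactly supported $g\in L^1(\R^n)$, we understand $Lg$ as the distribution $\eta\mapsto\int g\,L\eta$.

\subsection{The energy space}

Let $p=2n/(n+1)<2$, with conjugate exponent $p'=2n/(n-1)$. By the Sobolev inequality
\begin{equation}\label{eq:sobolev}
 \|v\|_{L^{p'}(\R^n)}^2\le C\,a(v,v),\qquad v\in H^{1/2}(\R^n),
\end{equation}
$V$ is a Hilbert space for the scalar product $a$. Since $\Omega$ is smooth, $C_c^\infty(\Omega)$ is dense in $V$ \cite{FSV}. Consequently
\begin{equation}\label{eq:unique}
 v\in V\ \text{ and }\ Lv=0\text{ in }\Omega\quad\Longrightarrow\quad v=0 .
\end{equation}

\subsection{Boundary regularity}

Let $\E=\sqrt\delta\,C^\infty(\overline\Omega)$. Every $v\in\E$ lies in $C^{0,1/2}(\R^n)\cap W^{1,1}(\R^n)$, so $\|v(\cdot+\tau)-v\|_{L^2}^2\le C\min\{|\tau|^{3/2},1\}$. This is integrable against $|\tau|^{-n-1}$, whence $\E\subset V$. Moreover, by Taylor's formula along the normals,
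\begin{equation}\label{eq:divide}
 \sqrt\delta\,g\in C^\infty(\overline\Omega)\ \text{ and }\
 \sqrt\delta\,g=0\text{ on }\partial\Omega\quad\Longrightarrow\quad g\in\E .
\end{equation}
The next statement is contained in \cite[Theorem~4]{Grubb}; see also \cite[Theorem~1.4 and Corollary~2.3]{ARO}.

\begin{lemma}\label{lem:regularity}
A function $v\in V$ belongs to $\E$ if and only if $(Lv)|_\Omega\in C^\infty(\overline\Omega)$.
\end{lemma}

\subsection{Large solutions}

\begin{proposition}\label{prop:large}
For every $f\in C^\infty(\partial\Omega)$, problem \eqref{eq:large} has exactly one solution vanishing outside $\Omega$.
\end{proposition}

\begin{proof}
Take a smooth vector field $Z$ equal to $-2f\nu$ on $\partial\Omega$, and let $g=\dv(\sqrt\delta\,Z)\in L^1(\R^n)$. Then $\sqrt\delta\,g=\frac12Z\cdot\nabla\delta+\delta\dv Z$ is smooth on $\overline\Omega$ and equals $f$ on $\partial\Omega$. By Lemma~\ref{lem:regularity}, the restriction of $Lg=\sum_j\partial_jL(\sqrt\delta\,Z_j)$ to $\Omega$ lies in $C^\infty(\overline\Omega)$. The Riesz theorem gives $\omega\in V$ with $L\omega=Lg$ in $\Omega$, and $\omega\in\E$ by the same lemma. Hence $Q_f=g-\omega$ is a solution. The difference of two solutions lies in $\E$ by \eqref{eq:divide}, so it vanishes by \eqref{eq:unique}.
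\end{proof}

\subsection{The exterior expansion}

\begin{lemma}\label{lem:exterior}
The distribution $N=1-Lu$ is a function in $L^p_{\rm loc}(\R^n)$. It vanishes in $\Omega$, and
\begin{equation}\label{eq:N}
 N(x+r\nu(x))=\frac{\psi+(H\psi-3\kappa)\,r+o(r)}{2\sqrt r}
 \qquad\text{as }r\downarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde u(y,z)$ be the Poisson extension of $u$ to $\R^n\times[0,\infty)$. It is continuous, harmonic for $z>0$, and smooth up to $\{z=0\}$ away from $\partial\Omega\times\{0\}$. Its Fourier transform in $y$ is $e^{-z|\xi|}\hat u$, so $-\partial_z\tilde u(\cdot,z)\to Lu$ in distributions as $z\downarrow0$.

\emph{An approximation of $\tilde u$.} Extend $U$ smoothly to $\R^n$. For $|d(y)|<r_0$ and $0\le z<1$, set
\[
 \zeta=d+iz,\qquad b=-\nabla U\cdot\nabla d-\tfrac12U\Delta d,\qquad
 M=U-izb,\qquad E=\operatorname{Re}\big(M\sqrt\zeta\,\big),
\]
where $\arg\zeta\in[0,\pi]$. Then $E(\cdot,0)=U\sqrt{d_+}=u$. We differentiate in $(y,z)$ for $z>0$. Since $\nabla\zeta\cdot\nabla\zeta=|\nabla d|^2-1=0$, the choice of $b$ gives
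\begin{align*}
 \Delta\big(M\sqrt\zeta\,\big)
 &=\sqrt\zeta\,\Delta M+\frac1{\sqrt\zeta}\Big(\nabla M\cdot\nabla\zeta+\tfrac12M\Delta d\Big)\\
 &=\sqrt\zeta\,\Delta M-\frac{iz}{\sqrt\zeta}\Big(\nabla b\cdot\nabla d+\tfrac12b\,\Delta d\Big).
\end{align*}
This is bounded, because $z\le|\zeta|$. Thus $R=\tilde u-E$ has bounded Laplacian and vanishes continuously on $\{z=0\}$. It follows that $R$ is locally $C^{1,3/4}$ up to $\{z=0\}$. Indeed, the Newtonian potential of the odd extension of $\Delta R$ is odd in $z$ and of class $C^{1,\alpha}$ for all $\alpha<1$, and its difference with $R$ is smooth up to $\{z=0\}$ by Schwarz reflection.

\emph{The normal derivative.} We have
\[
 \partial_zE=\operatorname{Re}\Big(\frac{iM}{2\sqrt\zeta}-ib\sqrt\zeta\Big),\qquad
 \partial_zE(\cdot,0)=
 \begin{cases}
 0&\text{where }d>0,\\[2pt]
 \dfrac{U+2br}{2\sqrt r}&\text{where }d=-r<0 .
 \end{cases}
\]
In particular $|\partial_z\tilde u|\le C|d|^{-1/2}$ near $\partial\Omega\times\{0\}$. By dominated convergence, $N$ is the function $1+\partial_z\tilde u(\cdot,0)$, which lies in $L^p_{\rm loc}$ because $p<2$. It vanishes in $\Omega$ by \eqref{eq:torsion}.

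Near $\partial\Omega$, the difference $N-\partial_zE(\cdot,0)=1+\partial_zR(\cdot,0)$ is of class $C^{0,3/4}$ and vanishes on the side of $\Omega$. It is therefore $O(r^{3/4})$ at $x+r\nu(x)$. Finally, $\nabla U\cdot\nabla d=\kappa$ and $\Delta d=-H$ on $\partial\Omega$. Hence at $x+r\nu(x)$ we have $U=\psi-\kappa r+O(r^2)$ and $2b=H\psi-2\kappa+O(r)$, which proves \eqref{eq:N}.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:hessian}}{Proof of Theorem 1.1}}\label{sec:proof}

\subsection{Deformations}

Fix $\chi\in C_c^\infty(-r_0,r_0)$ equal to $1$ on $[-r_0/2,r_0/2]$. For $h\in C^1(\partial\Omega)$ define
\[
 X_h(x+r\nu(x))=\chi(r)h(x)\nu(x),\qquad X_h=0\ \text{ on }\{|d|\ge r_0\}.
\]
If $h$ is small, $\Id+X_h$ is a $C^1$ diffeomorphism which maps each normal segment increasingly onto itself. It sends $\Omega$ to the set $\Omega^h$ bounded by the normal graph of $h$. In particular $\Omega_t=\Omega^{t\varphi}$.

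\begin{proposition}\label{prop:smooth}
The maps $h\mapsto v^h:=u_{\Omega^h}\circ(\Id+X_h)\in V$ and $h\mapsto\mathcal J(h):=T(\Omega^h)$ are smooth near $0$ in $C^1(\partial\Omega)$.
\end{proposition}

\begin{proof}
Let $J_h=\det(\Id+DX_h)$. Composition with the bi-Lipschitz map $\Id+X_h$ is a bijection from $V(\Omega^h)$ to $V$. It turns \eqref{eq:torsion} into
\[
 a_h(v^h,v)=\int_\Omega vJ_h\qquad(v\in V),
\]
where $a_h$ is obtained by inserting into the double integral defining $a$ the weight
\[
 m_h(y,y')=J_h(y)J_h(y')\left|\frac{y-y'+X_h(y)-X_h(y')}{|y-y'|}\right|^{-n-1}.
\]
The vector between the bars is a continuous affine function of $h$ with values in $L^\infty(\R^{2n};\R^n)$, and its length stays in $[\frac12,\frac32]$ for small $h$. Since $J_h$ is a polynomial in $DX_h$, the map $h\mapsto m_h\in L^\infty(\R^{2n})$ is smooth. By the Cauchy--Schwarz inequality, the operator $A_h:V\to V^*$ associated with $a_h$ is a bounded linear function of $m_h$, so it is also smooth in $h$. As $A_0$ is invertible, $v^h=A_h^{-1}J_h$ and $\mathcal J(h)=\int_\Omega v^hJ_h$ are smooth near $0$.
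\end{proof}

For $\varphi\in C^\infty(\partial\Omega)$ we now write $X=X_\varphi$, $\Phi_t=\Id+tX$ and $u_t=u_{\Omega_t}$. By Proposition~\ref{prop:smooth} there is $w\in V$, the \emph{material derivative}, such that
\begin{equation}\label{eq:taylor}
 u_t\circ\Phi_t=u+tw+e_t,\qquad \|e_t\|_V=O(t^2).
\end{equation}

\subsection{The material derivative}

\begin{lemma}\label{lem:material}
The function $w$ belongs to $\E$, and the boundary value of $w/\sqrt\delta$ is
\begin{equation}\label{eq:psiw}
 \psi_w=\tfrac12\mathcal D_\Omega(\psi\varphi)-\tfrac32\kappa\varphi .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(\Omega)$. For small $t$ it is supported in $\Omega_t$, so
\[
 \int\eta=\int u_t\,L\eta=\int_\Omega(u_t\circ\Phi_t)\,\big((L\eta)\circ\Phi_t\big)\det D\Phi_t .
\]
We differentiate at $t=0$ and integrate by parts, using $u\in W^{1,1}(\R^n)$:
\[
 0=\int\big(w\,L\eta+u\dv(X\,L\eta)\big)=\int(w-X\cdot\nabla u)\,L\eta .
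\]
Hence $\bar w=X\cdot\nabla u+\frac12Q_{\psi\varphi}$ satisfies $L\bar w=Lw$ in $\Omega$. Moreover $\sqrt\delta\,\bar w\in C^\infty(\overline\Omega)$. By \eqref{eq:U},
\[
 (X\cdot\nabla u)(x-r\nu)=-\varphi\,\partial_r\big(\sqrt r\,U(x-r\nu)\big)
 =-\frac{\psi\varphi}{2\sqrt r}-\frac32\kappa\varphi\sqrt r+O(r^{3/2}).
\]
Together with \eqref{eq:D}, this gives $\bar w(x-r\nu)=\psi_w\sqrt r+O(r^{3/2})$, with $\psi_w$ as in \eqref{eq:psiw}. Therefore $\bar w\in\E$ by \eqref{eq:divide}, and $w=\bar w$ by \eqref{eq:unique}.
\end{proof}

\subsection{The layer identity}

\begin{lemma}\label{lem:layer}
If $\Omega\subset\Omega_t$, then
\begin{equation}\label{eq:layer}
 T(\Omega_t)-T(\Omega)=\int_{\Omega_t\setminus\Omega}N\,u_t .
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $N$, we have $a(u,\eta)=\int(1-N)\eta$ for all $\eta\in C_c^\infty(\R^n)$. The mollifications of $u_t$ have supports in a fixed ball and converge in $H^{1/2}$, hence in $L^{p'}$. Since $N\in L^p_{\rm loc}$ vanishes in $\Omega$, we obtain
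\[
 a(u,u_t)=T(\Omega_t)-\int_{\Omega_t\setminus\Omega}N\,u_t .
\]
On the other hand $u\in V(\Omega_t)$, so \eqref{eq:torsion} on $\Omega_t$ gives $a(u_t,u)=\int u=T(\Omega)$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:hessian}]
By Proposition~\ref{prop:smooth}, $T(\Omega_t)=\mathcal J(t\varphi)$ is smooth near $t=0$. Its first two derivatives there are $D\mathcal J(0)[\varphi]$ and $D^2\mathcal J(0)[\varphi,\varphi]$.

\emph{Reduction to outward deformations.} Replace $\varphi$ by $\varphi+k$, with $k\in\R$. Both sides of \eqref{eq:hadamard} and \eqref{eq:hessian} become polynomials in $k$, and if they agree for all large $k$, they agree for $k=0$. We may thus assume $\varphi>0$. It is also enough to expand $T(\Omega_t)$ as $t\downarrow0$. Then $\Omega\subset\Omega_t$ and, with $h=t\varphi$,
\[
 S_t:=\Omega_t\setminus\Omega=\{x+\sigma h(x)\nu(x):x\in\partial\Omega,\ 0\le\sigma<1\}.
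\]

\emph{The remainder.} Since $|S_t|\to0$, we have $\|N\|_{L^p(S_t)}\to0$. H\"older's inequality, \eqref{eq:sobolev} and \eqref{eq:taylor} give
\[
 \Big|\int_{S_t}N\;e_t\circ\Phi_t^{-1}\Big|\le C\|N\|_{L^p(S_t)}\|e_t\|_{L^{p'}}=o(t^2).
\]
So \eqref{eq:layer} becomes
\begin{equation}\label{eq:main}
 T(\Omega_t)-T(\Omega)=\int_{S_t}N\;(u+tw)\circ\Phi_t^{-1}\,dy+o(t^2).
\end{equation}

\emph{The main term.} If $y=x+\sigma h\nu\in S_t$, then $\Phi_t^{-1}(y)=x-(1-\sigma)h\nu$. By \eqref{eq:N}, \eqref{eq:U}, Lemma~\ref{lem:material} and the formula for the volume element in normal coordinates, uniformly in $x$ and $\sigma\in(0,1)$,
\begin{align*}
 N(y)&=\frac1{2\sqrt{\sigma h}}\,\big(\psi+(H\psi-3\kappa)\sigma h+o(t)\big),\\
 (u+tw)(\Phi_t^{-1}(y))&=\sqrt{(1-\sigma)h}\,\big(\psi+\kappa(1-\sigma)h+t\psi_w+O(t^2)\big),\\
 dy&=h\,\big(1+H\sigma h+O(t^2)\big)\,d\sigma\dHaus(x).
\end{align*}
The integral in \eqref{eq:main} therefore equals
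\[
 \int_{\partial\Omega}\int_0^1\frac h2\sqrt{\frac{1-\sigma}{\sigma}}\,
 \Big\{\psi^2+t\psi\psi_w+2\sigma H\psi^2h+(1-4\sigma)\psi\kappa h+o(t)\Big\}\,d\sigma\dHaus .
\]
Now
\[
 \int_0^1\sqrt{\frac{1-\sigma}\sigma}\,d\sigma=\frac\pi2,\qquad
 \int_0^1\sigma\sqrt{\frac{1-\sigma}\sigma}\,d\sigma=\frac\pi8 ,
\]
so the term containing $1-4\sigma$ integrates to zero, and
\[
 T(\Omega_t)-T(\Omega)=c_*t\int_{\partial\Omega}\psi^2\varphi\dHaus
 +\frac{c_*t^2}2\int_{\partial\Omega}\big(2\psi\varphi\,\psi_w+H\psi^2\varphi^2\big)\dHaus+o(t^2).
\]
By \eqref{eq:psiw}, the second term is $\frac{t^2}2\mathscr H_\Omega(\varphi)$. This proves \eqref{eq:hadamard} and \eqref{eq:hessian}.
\end{proof}

\section{The case of the ball}\label{sec:ball}

As in \cite{GNR}, we use two classical formulas. The torsion function of $B$ is a positive multiple of $(1-|y|^2)_+^{1/2}$ \cite{Getoor}. For each $\theta\in\Sph$, the Martin kernel $K_\theta(y)=(1-|y|^2)_+^{1/2}|y-\theta|^{-n}$ satisfies $LK_\theta=0$ in $B$ \cite{Bogdan,AJS}.

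\begin{proof}[Proof of Theorem~\ref{thm:ball}]
At distance $r$ from the boundary, $1-|y|^2=2r(1-r/2)$, so the first formula gives $\kappa=-\psi/4$. By Poisson's formula, $\sqrt2\,(1-|y|^2)^{-1/2}\mathcal Pf(y)$ is a constant multiple of $\int_{\Sph}K_\theta(y)f(\theta)\dHaus(\theta)$. It thus solves \eqref{eq:large} and equals $Q_f$. Consequently
\[
 \sqrt r\,Q_f(x-r\nu)=(1-r/2)^{-1/2}\,\mathcal Pf(x-r\nu),
 \qquad \mathcal D_Bf=\tfrac14f-\Lambda f .
\]
Since $H=n-1$, Theorem~\ref{thm:hessian} gives, for every smooth $f$,
\[
 D\mathcal J(0)[f]=\lambda_*\int_{\Sph}f,\qquad
 D^2\mathcal J(0)[f,f]=\lambda_*\int_{\Sph}(nf^2-f\Lambda f).
\]
The integral $\int_{\Sph}(1+h(t))^n=n|B|$ is constant. Differentiating it once and twice at $t=0$, we find $\int\varphi=0$ and $\int\ddot h(0)=-(n-1)\int\varphi^2$. By Proposition~\ref{prop:smooth} and the chain rule,
\[
 \frac{d^2}{dt^2}T(B_{h(t)})\Big|_{t=0}
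 =D^2\mathcal J(0)[\varphi,\varphi]+D\mathcal J(0)[\ddot h(0)]
 =\lambda_*\int_{\Sph}(\varphi^2-\varphi\Lambda\varphi)=-\mathcal Q(\varphi).
\]
The series for $\mathcal Q$ follows from $\Lambda\varphi_\ell=\ell\varphi_\ell$. If also $\int\varphi\,\nu=0$, only degrees $\ell\ge2$ occur. For these, $\frac13\le\frac{\ell-1}{\ell+1}<1$, with equality exactly when $\ell=2$.
\end{proof}

\end{document}
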